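\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cExt}{\mathcal{E}xt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

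\title[Irreducibility and fibrewise stability in all ranks]{Irreducibility and fibrewise stability on hyperk\"ahler twistor spaces in all ranks and dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\begin{abstract}
A vector bundle on the twistor space $\Tw(M)$ of a compact simple hyperk\"ahler manifold $M$ is irreducible if it is stable on the general fibre of $\Tw(M)\to\CP$. We determine exactly in which ranks and dimensions the converse is true: it holds in rank $r$ for all $M$ of complex dimension $2n$ if and only if every proper divisor of $r$ is at most $n$. The main step is the construction of non-rigid stable hyperholomorphic bundles of every rank $s\ge n+1$ on the Hilbert scheme of $n$ points of a K3 surface, for suitable metrics. We also show that the converse fails in some rank $r\le 32(n-1)^2$ for a very general metric of $\mathrm{K3}^{[n]}$ type, $n \ge 2$.
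\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a non-algebraic compact complex manifold, a vector bundle of rank greater than one can be \emph{irreducible}, meaning that all its nonzero coherent subsheaves have full rank. Such a bundle is stable for every metric, but is hard to recognize. On the twistor space $\Tw(M)$ of a compact hyperk\"ahler manifold $M$ there is a natural test. The fibres $M_I$ of the twistor projection $\pi:\Tw(M)\to\CP$ are K\"ahler, and a bundle $E$ on $\Tw(M)$ is called \emph{generically fibrewise stable} if all but finitely many of its restrictions $E_I=E|_{M_I}$ are stable. The proof of Lemma 7.3 in \cite{KV} gives the following (see \cite[Theorem 4.1]{T}).

\begin{intro}[Kaledin--Verbitsky]
A generically fibrewise stable bundle on $\Tw(M)$ is irreducible.
\end{intro}

Tomberg \cite{T} asked whether the converse holds. For simple $M$ he proved it in ranks $2$ and $3$, and for bundles that are simple on one fibre. Biswas and Tomberg \cite[Theorems 5.2 and 7.1]{BT} proved it in every prime rank, and disproved it in every composite rank when $M$ is a K3 surface. This leaves the composite ranks in complex dimension at least four. We answer the question for every rank and every dimension.

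\begin{intro}
Let $n,r\ge1$. The converse holds for bundles of rank $r$ on the twistor spaces of all compact simple hyperk\"ahler manifolds of complex dimension $2n$ if and only if every divisor $s<r$ of $r$ satisfies $s\le n$.
\end{intro}

Thus the least rank of a counterexample in dimension $2n$ is exactly $2n+2$. On fourfolds the only composite rank in which the converse holds is $4$; on sixfolds these ranks are $4$, $6$ and $9$. Our counterexamples are stable on no fibre of $\pi$, and they all come from the Hilbert schemes $S^{[n]}$ of one K3 surface $S$, with metrics depending on the rank. These metrics are special, but the phenomenon is not: for a very general metric of $\mathrm{K3}^{[n]}$ type, $n\ge2$, the converse fails in some rank $r\le32(n-1)^2$ (Corollary \ref{cor:general}). We do not find the exact set of ranks for each individual metric, nor do we decide whether every simple hyperk\"ahler manifold admits a counterexample.

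The main point is the existence of non-rigid stable hyperholomorphic bundles of \emph{every} rank $s\ge n+1$ in dimension $2n$ (Theorem \ref{thm:existence}). Their fibres are the spaces $\Ext^1(\cI_o,\cI_\xi\otimes L)$, where $\xi\in S^{[n]}$, the point $o\in S$ is a parameter, and $L^2=-2(s-n+1)$. Relative Ext sheaves of this kind are well known \cite{CO}. Reede and Zhang \cite{RZ} and Reede \cite{R} proved stability results for related bundles when $S$ is projective. Closest to our construction is Markman's reflexive sheaf of rank $2n-2$ on $S^{[n]}\times S^{[n]}$, and from \cite{Ma} we borrow the idea of controlling all subsheaves by means of a canonical one. Recent work on non-rigid bundles in higher dimensions, surveyed in \cite{OG}, concerns \emph{modular} bundles. The bundles of Theorem \ref{thm:existence} are not modular when $n\ge2$. Their failure to be modular turns out to be the square of a linear form on $H^2$, and we choose the K\"ahler class in its kernel.

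Section \ref{sect:prelim} collects the facts on hyperholomorphic bundles that we use. Section \ref{sect:hilb} contains the construction on Hilbert schemes. In Section \ref{sect:main} we prove the main theorem, using multisections as in \cite{T} and direct images under branched covers as in \cite{BT}.

\section{Preliminaries}\label{sect:prelim}

Throughout, $M$ is a compact simple hyperk\"ahler manifold of complex dimension $2n$, with a fixed metric. For induced complex structures $I,J,K=IJ$ we write $\omega_I,\omega_J,\omega_K$ for the K\"ahler forms and $\Omega=\omega_J+\sqrt{-1}\,\omega_K$. Then $H^*(M_I,\cO)=\C[\bar\Omega]/(\bar\Omega^{n+1})$. The Beauville--Bogomolov--Fujiki form $q$ on $H^2(M,\C)$ satisfies $\int\alpha^{2n}=c\,q(\alpha)^n$ with $c>0$, and therefore
\begin{equation}\label{eq:fujiki}
\int_M uu'\alpha^{2n-2}=\frac{c}{2n-1}\,q(\alpha)^{n-2}\bigl(q(u,u')q(\alpha)+(2n-2)q(u,\alpha)q(u',\alpha)\bigr).
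\end{equation}
Moreover, $\alpha^{n+1}=0$ whenever $q(\alpha)=0$, and $\int\ch_2(TM)\alpha^{2n-2}$ is a constant multiple of $q(\alpha)^{n-1}$ (see \cite{H,V2}). The \emph{discriminant} of a bundle $B$ is $\Delta(B)=c_1(B)^2-2\rk(B)\ch_2(B)$. It does not change when $B$ is twisted by a line bundle.

An induced complex structure $I$ is \emph{generic} if all integral $(p,p)$-classes on $M_I$ are $SU(2)$-invariant. All but countably many $I$ are generic. For these, every coherent sheaf on $M_I$ has degree zero, so $M_I$ contains no hypersurface, and a bundle on $M_I$ is stable exactly when it is irreducible \cite[Section 2]{T}.

\begin{theorem}[{\cite[Theorem 3.2]{T}}]\label{thm:open}
For a vector bundle $E$ on $\Tw(M)$, the set of $I$ such that $E_I$ is stable is Zariski open in $\CP$.
\end{theorem}

A \emph{hyperholomorphic bundle} $B$ is a Hermitian bundle on $M$ with a unitary connection whose curvature is $SU(2)$-invariant, that is, of type $(1,1)$ for every $I$ \cite{V1}. Its pullback by the projection $\sigma:\Tw(M)\to M$ is a holomorphic bundle, with restrictions $B_I$. The connection is Hermitian-Einstein with constant zero for every $I$. By the Kobayashi--Hitchin correspondence \cite{LT}, each $B_I$ is polystable of degree zero and determines $B$ up to isomorphism, and $B_I$ is stable if and only if the connection is irreducible. In that case we call $B$ \emph{stable}.

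We need a numerical form of Verbitsky's criterion \cite[Theorem 2.5]{V1}. The argument is his.

\begin{lemma}\label{lem:numerical}
Let $B$ be a polystable bundle of degree zero on $M_I$. Its Hermitian-Einstein connection is hyperholomorphic if and only if
\[
\int_M\Delta(B)\,\omega_I^{2n-2}=\int_M\Delta(B)\,\omega_J^{2n-2}.
\]
In particular this is so if $n=1$, or if $I$ is generic.
\end{lemma}

\begin{proof}
The class $c_1(B)$ is $q$-orthogonal to $\omega_I$ and $\omega_J$, and $q(\omega_I)=q(\omega_J)$. By \eqref{eq:fujiki} we may replace $\Delta(B)$ by $\ch_2(B)$. Split the curvature into its $J$-invariant and $J$-anti-invariant parts $\Theta_+$ and $\Theta_-$. The form $\Theta_+$ is $SU(2)$-invariant, hence primitive of type $(1,1)$ for both $I$ and $J$. The form $\Theta_-$ is primitive of type $(1,1)$ for $I$, and of type $(2,0)+(0,2)$ for $J$. The pointwise Hodge--Riemann relations give, for some $c'>0$,
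\[
\int\ch_2(B)\,\omega_I^{2n-2}=-c'\bigl(\|\Theta_+\|^2+\|\Theta_-\|^2\bigr),\quad
\int\ch_2(B)\,\omega_J^{2n-2}=-c'\bigl(\|\Theta_+\|^2-\|\Theta_-\|^2\bigr).
\]
These agree exactly when $\Theta_-=0$.
\end{proof}

\begin{definition}
We denote by $\cR(M)$ the set of integers $s$ such that $M$ carries uncountably many isomorphism classes of stable hyperholomorphic bundles of rank $s$.
\end{definition}

Verbitsky proved that the reduced moduli space of stable hyperholomorphic bundles is hyperk\"ahler on its smooth locus \cite[Theorem 6.3]{V1}. We use this in the following form.

\begin{proposition}\label{prop:moduli}
Let $s\in\cR(M)$. There exist a Hermitian bundle $V$ of rank $s$ on $M$, a (non-compact) hyperk\"ahler manifold $T$ of positive dimension, and a unitary connection on the pullback of $V$ to $M\times T$, with curvature $\Theta$, such that:
\begin{enumerate}
\item[(a)] the restrictions $B_\tau$ to $M\times\{\tau\}$, $\tau\in T$, are pairwise non-isomorphic stable hyperholomorphic bundles;
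\item[(b)] for every tangent vector $v\ne0$ at $\tau$, the $1$-form $a_v=\Theta(v,\cdot)$ on $M$ is nonzero, and $a_{Iv}=-a_v\circ I$ for all $I$;
\item[(c)] for all $I$, the form $a_v^{0,1}$ defines a class of square zero in the algebra $H^*(M_I,\End B_\tau)$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are only countably many smooth bundles on $M$, so one of them, $V$, underlies uncountably many of the given hyperholomorphic bundles. The condition in Lemma \ref{lem:numerical} is topological. Hence, for every $I$, the Kobayashi--Hitchin correspondence identifies the moduli space of irreducible hyperholomorphic connections on $V$, as a reduced real analytic space, with the whole moduli space of stable holomorphic structures on $V$ over $M_I$ \cite[Chapter 4]{LT}. Let $T$ be a small ball of positive dimension in its smooth locus, represented by a smooth family of connections $\nabla_\tau$.

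Using the Green operator, choose the components of the connection along $T$ so that $a_v$ is the derivative of $\nabla_\tau$ along $v$ in Coulomb gauge: $\nabla_\tau^*a_v=0$. The $2$-form $\nabla_\tau a_v$ is $SU(2)$-invariant, so by the K\"ahler identities $a_v^{0,1}$ is, for every $I$, the harmonic representative of the Kodaira--Spencer class of $v$. The complex structure of the moduli space over $M_I$ multiplies this form by $\sqrt{-1}$, that is, it sends $a_v$ to $-a_v\circ I$. These complex structures form Verbitsky's hyperk\"ahler structure, and (a), (b) follow. Finally, a vector tangent to a smooth family of holomorphic structures has vanishing first obstruction, which is (c).
\end{proof}

On a compact connected complex manifold, coherent sheaves modulo torsion sheaves form an abelian category. Its objects have finite length, and irreducible sheaves give its simple objects.

\begin{lemma}\label{lem:JH}
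Let $N$ be a compact connected complex manifold without hypersurfaces.
\begin{enumerate}
\item[(a)] Vector bundles on $N$ that are isomorphic modulo torsion sheaves are isomorphic.
\item[(b)] Let $F_1,\dots,F_d$ be pairwise non-isomorphic irreducible bundles on $N$. A coherent subsheaf of $\bigoplus F_i$ whose projection to every $F_i$ is nonzero has full rank.
\end{enumerate}
\end{lemma}

\begin{proof}
An isomorphism modulo torsion between bundles $F$ and $F'$ is given by a sheaf $\mathcal H$ embedded with full rank in both. The maps from $\mathcal H^{**}$ to $F$ and $F'$ have nowhere vanishing determinants. They are therefore isomorphisms outside codimension two, hence everywhere by reflexivity. This proves (a). In (b), the $F_i$ are distinct simple objects by (a), and each of them is a Jordan--H\"older factor of the subsheaf.
\end{proof}

\section{Hyperholomorphic bundles of small rank on Hilbert schemes}\label{sect:hilb}

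The goal of this section is the following existence theorem. Recall that by Yau's theorem every K\"ahler class on the Hilbert scheme (Douady space) $S^{[n]}$ of a K3 surface contains a unique hyperk\"ahler metric.

\begin{theorem}\label{thm:existence}
There is a K3 surface $S$ with the following property. For all $n\ge1$ and $s\ge n+1$, some K\"ahler class on $S^{[n]}$ defines a hyperk\"ahler manifold $M$ with $s\in\cR(M)$.
\end{theorem}

For the moment, let $S$ be any K3 surface containing no compact curve, and put $Y=S^{[n]}$ and $\nu=2n-2$. Let $\Xi\subset S\times Y$ be the universal subscheme, $\cI$ its ideal sheaf, and $p:S\times Y\to Y$ the projection. Pullbacks from $S$ to $S\times Y$ are left implicit. For a bundle $F$ on $S$ put $F^{[n]}=p_*(F\otimes\cO_\Xi)$. By \cite{Be}, the map $x\mapsto p_*([\Xi]x)$ embeds $H^2(S)$ in $H^2(Y)$, and
\[
H^2(Y,\mathbb Z)=H^2(S,\mathbb Z)\oplus\mathbb Z\delta,\qquad q(x+t\delta)=x^2-\nu t^2,\qquad \int_Y\alpha^{2n}=(2n-1)!!\,q(\alpha)^n,
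\]
where $\delta=-c_1(\cO^{[n]})$. For $n=1$ we have $\delta=0$.

The manifold $S^n$ has no hypersurfaces, since a hypersurface would contain every coordinate copy of $S$ that it meets. So the only hypersurface in $Y$, if any, is the complement of the open set $Y^\circ$ of reduced subschemes. In particular, meromorphic functions on $Y$ are constant.

\begin{lemma}\label{lem:kahler}
If $\omega$ lies in the positive cone of $H^{1,1}(S,\mathbb R)$ and $\omega^2>\nu$, then $\omega-\delta$ is a K\"ahler class on $Y$.
\end{lemma}

\begin{proof}
The class lies in the positive cone of $Y$. By the theorem of Huybrechts and Boucksom \cite{Bo}, it is K\"ahler provided it is positive on all rational curves. Since $S$ has no curves, a curve in $Y$ lies in a fibre of the Hilbert--Chow morphism. On such a fibre $\omega$ vanishes and $-\delta$ is ample.
\end{proof}

Let $G$ be an irreducible torsion-free sheaf of rank $\rho$ on $S$, and assume that the irreducible bundle $F=G^*$ is not $\cO_S$. Let $\Sigma\subset S$ be the finite set where $G$ is not locally free. The subschemes meeting $\Sigma$ form a subset $Y_\Sigma\subset Y$, empty or of codimension two. Using relative Ext sheaves, put
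\[
B_G=\cExt^1_p(G,\cI),\qquad W=\Ext^1_S(G,\cO_S).
\]

\begin{lemma}\label{lem:sequence}
The sheaf $B_G$ is locally free of rank $s=n\rho-\chi(G)$, and there is an exact sequence
\begin{equation}\label{eq:sequence}
0\longrightarrow F^{[n]}\longrightarrow B_G\longrightarrow W\otimes\cO_Y\longrightarrow\mathcal T\longrightarrow0,\qquad\Supp\mathcal T=Y_\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cI_\xi$ be the ideal of a finite, possibly empty, subscheme of $S$. A nonzero map between $G$ and $\cI_\xi$, in either direction, would be an isomorphism modulo torsion, which Lemma \ref{lem:JH}(a) excludes. By Serre duality, $\Ext^i(G,\cI_\xi)=0$ for $i\ne1$. The first claim follows by base change and Riemann--Roch.

The sequence $0\to\cI\to\cO\to\cO_\Xi\to0$ now gives a map $B_G\to W\otimes\cO_Y$ with kernel $p_*\mathcal Hom(G,\cO_\Xi)$ and cokernel $\mathcal T=\cExt^1_p(G,\cO_\Xi)$. The kernel is reflexive and equals $F^{[n]}$ off $Y_\Sigma$, hence everywhere. As $G$ has projective dimension at most one, the fibre of $\mathcal T$ at $\xi$ is $\Ext^1(G,\cO_\xi)$. This vanishes if $\xi$ misses $\Sigma$, and surjects onto $\Ext^1(G,\cO_o)\ne0$ if $o\in\xi\cap\Sigma$.
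\end{proof}

\begin{proposition}\label{prop:stable}
Every nonzero saturated subsheaf of $B_G$ contains $F^{[n]}$. Consequently, $B_G$ is stable for every K\"ahler class for which $\deg B_G<0$, and the isomorphism class of $B_G$ determines $\Sigma$.
\end{proposition}

\begin{proof}
We first show that $F^{[n]}$ is irreducible. Let $\widetilde Y$ be a resolution of the graph of the meromorphic map $S^n\dashrightarrow Y$, and let $F_i$ be the pullback of $F$ from the $i$-th factor of $S^n$. On $\widetilde Y$, evaluation at the $n$ points maps the pullback of $F^{[n]}$ to that of $\bigoplus F_i$, isomorphically where the points are distinct. Given a nonzero subsheaf of $F^{[n]}$, take the image of its pullback and push it forward to $S^n$. The result is a coherent subsheaf of $\bigoplus F_i$ of the same rank. It is invariant under permutations away from the diagonals, so all its projections are nonzero. Restriction to general coordinate copies of $S$ shows that the $F_i$ are irreducible and pairwise non-isomorphic. By Lemma \ref{lem:JH}(b) the subsheaf has full rank.

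Now let $\cK\subset B_G$ be nonzero and saturated, hence reflexive. If $\cK\cap F^{[n]}\neq0$, this intersection has full rank in $F^{[n]}$, and $F^{[n]}\subset\cK$. Suppose instead that $\cK$ embeds in $W\otimes\cO_Y$. The resulting meromorphic map from $Y$ to a Grassmannian is constant, so the image lies in $W'\otimes\cO_Y$ for a subspace $W'$ of dimension $\rk\cK$. The determinant of $\cK\to W'\otimes\cO_Y$ has no zeros on $Y^\circ$, so this map is an isomorphism there. Thus some $0\ne\eta\in W$ lifts to a section of $B_G$ over $Y^\circ$.

Let $0\to\cO_S\to U\to G\to0$ be the extension with class $\eta$. Since $p_*\mathcal Hom(G,\cI)$ and $p_*\mathcal Hom(G,\cO)$ vanish, we have
\[
H^0(Y^\circ,B_G)=\Ext^1_{S\times Y^\circ}(G,\cI),\qquad H^0(Y^\circ,W\otimes\cO_Y)=\Ext^1_{S\times Y^\circ}(G,\cO).
\]
So $\eta$ maps to zero in $\Ext^1_{S\times Y^\circ}(G,\cO_\Xi)$, which means that $\cO\to\cO_\Xi$ extends to a map $U\to\cO_\Xi$ on $S\times Y^\circ$. Fix distinct points $o_2,\dots,o_n\in S$ and pull this map back along
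\[
S\setminus\{o_2,\dots,o_n\}\longrightarrow\Xi,\qquad o\longmapsto(o,\{o,o_2,\dots,o_n\}).
\]
We obtain a retraction $U\to\cO_S$ outside a finite set. It extends to $S$ because $U^*$ is reflexive. Hence $\eta=0$, a contradiction. This proves the first claim.

By \eqref{eq:sequence}, a torsion-free quotient of $B_G$ of smaller positive rank is therefore a quotient of $W\otimes\cO_Y$ outside codimension two. Its determinant has a nonzero section, so its degree is nonnegative. This gives stability when $\deg B_G<0$. Finally, $F^{[n]}$ is the least nonzero saturated subsheaf of $B_G$. The quotient $\mathcal Q=B_G/F^{[n]}$ is thus intrinsic, and so is $\Supp(\mathcal Q^{**}/\mathcal Q)=Y_\Sigma$.
\end{proof}

We next compute the numbers that enter Lemma \ref{lem:numerical}.

\begin{proposition}\label{prop:square}
We have $c_1(B_G)=c_1(F)-\rho\delta$. If $n\ge2$, there is a constant $C$ such that for all $\alpha=x+t\delta\in H^2(Y,\C)$,
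\[
\int_Y\Delta(B_G)\,\alpha^{2n-2}=C\,q(\alpha)^{n-1}+\nu\,(2n-3)!!\;q(\alpha)^{n-2}\bigl(q(c_1(B_G),\alpha)-st\bigr)^2 .
\]
\end{proposition}

\begin{proof}
Write $\ch(G)=\rho-\ell+m\,\mathrm{pt}$, so that $\ell=c_1(F)$ and $s=(n-2)\rho-m$. Define classes in $H^4(Y)$ by
\[
z=p_*([\Xi]\,\mathrm{pt}),\qquad g(\ell)=p_*(\ch_3(\cO_\Xi)\,\ell),\qquad h=\ch_2(\cO^{[n]}).
\]
The Grothendieck--Riemann--Roch theorem gives
\begin{equation}\label{eq:GRR}
c_1(B_G)=\ell-\rho\delta,\qquad\ch_2(B_G)=\rho h+g(\ell)+mz .
\end{equation}

Let $n\ge2$ and $\gamma\in H^4(Y,\C)$. Since $\alpha^{n+1}=0$ when $q(\alpha)=0$, all derivatives of order at most $n-3$ of the polynomial $\int\gamma\alpha^{2n-2}$ vanish on that quadric. Hence
\[
\int_Y\gamma\,\alpha^{2n-2}=(2n-3)!!\;q(\alpha)^{n-2}\,Q_\gamma(\alpha)
\]
for a quadratic form $Q_\gamma$. We write $\equiv$ for equality of quadratic forms modulo $\C q$; for example $x^2\equiv\nu t^2$. By \eqref{eq:fujiki}, $Q_{uu'}\equiv\nu\, q(u,\alpha)q(u',\alpha)$. We claim that
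\begin{equation}\label{eq:three}
Q_z\equiv\frac\nu2\,t^2,\qquad Q_{g(\ell)}=\nu\,(\ell\cdot x)\,t,\qquad Q_h\equiv\frac{\nu(n+\nu)}2\,t^2 .
\end{equation}
These are topological statements, meaningful for all $\ell\in H^2(S,\C)$, and we may check them on a projective K3 surface.

We use the nested Hilbert scheme $S^{[n-1,n]}$; see \cite[Sections 1 and 2]{EGL}. Primes denote objects attached to $S^{[n-1]}$. The nested scheme is the blow-up $\beta$ of $S\times S^{[n-1]}$ along $\Xi'$, and its exceptional class $e$ satisfies $\beta_*e=0$ and $\beta_*e^2=-[\Xi']$. It has a map $\psi$ of degree $n$ to $Y$. On $S\times S^{[n-1,n]}$, the pullback of $\cO_\Xi$ is an extension of that of $\cO_{\Xi'}$ by $\cO_\Gamma(-e)$, where $\Gamma$ is the graph of the projection $S^{[n-1,n]}\to S$. Marking pullbacks by this projection with a subscript $0$, we get
\[
\psi^*x=x_0+x',\quad\psi^*\delta=\delta'+e,\quad\psi^*g(\ell)=g'(\ell)-\ell_0e,\quad z=\psi_*\mathrm{pt}_0 .
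\]

For the first formula in \eqref{eq:three} we compute modulo $t^3$, with the convention $(-1)!!=1$:
\begin{align*}
\int_Yz\,\alpha^{2n-2}&=\int\mathrm{pt}_0\,(x'+t\delta'+te)^{2n-2}\\
&=(2n-3)!!\,\bigl(x^2-(2n-4)t^2\bigr)^{n-1}-\binom{2n-2}{2}(2n-5)!!\,(x^2)^{n-2}t^2 .
\end{align*}
Comparing coefficients gives $Q_z=x^2-(n-1)t^2\equiv\frac\nu2t^2$.

The expression $Q_{g(\ell)}(x+t\delta)$ is linear in $\ell$ and quadratic in $(x,t)$. It is invariant under the monodromy group of $S$, whose Zariski closure contains $SO(H^2(S,\C))$. So it is a multiple of $(\ell\cdot x)t$, and it suffices to find $P_n=\int_Yg(\ell)\,\delta\,x^{2n-3}$. Terms linear in $e$ integrate to zero, so
\[
nP_n=\int(g'(\ell)-\ell_0e)(\delta'+e)(x_0+x')^{2n-3}=\binom{2n-3}{2}(x^2)P_{n-1}+\int_{\Xi'}\ell_0(x_0+x')^{2n-3},
\]
where the first term is absent for $n=2$. The variety $\Xi'$ maps birationally to $S\times\operatorname{Sym}^{n-2}S$, and on it $x'=x_0+x''$, with $x''$ coming from the second factor. The last integral is therefore $2\,(2n-3)!!\,(\ell\cdot x)(x^2)^{n-2}$. By induction, $P_n=(2n-3)!!\,(\ell\cdot x)(x^2)^{n-2}$. The coefficient of $t$ in $\int g(\ell)\alpha^{2n-2}$ is $\nu P_n$, which gives the second formula.

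For the third, recall that $\cExt^i_p(\cI,\cI)$ is $\cO_Y$, $TY$, $\cO_Y$ for $i=0,1,2$. Substitute $[\cI]=[\cO]-[\cO_\Xi]$ and use Serre duality and Riemann--Roch. With dual bases $u_i$, $u^i$ of $H^2(S)$, this yields
\[
\ch_2(TY)=2h-p_*([\Xi]^2)=2h-2nz-\sum_iu_iu^i,
\]
because $[\Xi]=n\,\mathrm{pt}\otimes1+\sum u_i\otimes u^i+1\otimes z$. Since $Q_{\ch_2(TY)}\equiv0$, we find $2Q_h\equiv n\nu t^2+\nu x^2\equiv\nu(n+\nu)t^2$. This proves \eqref{eq:three}.

Now put $y=q(c_1(B_G),\alpha)=\ell\cdot x+\rho\nu t$. By \eqref{eq:GRR} and \eqref{eq:three},
\[
Q_{\ch_2(B_G)}\equiv\nu yt+\frac\nu2\bigl(\rho(n-\nu)+m\bigr)t^2=\nu yt-\frac{\nu s}2\,t^2 .
\]
Hence $Q_{\Delta(B_G)}\equiv\nu y^2-2s\nu yt+\nu s^2t^2=\nu(y-st)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
The K3 lattice is the sum of three hyperbolic planes and two copies of $E_8(-1)$. Choosing one primitive vector in each summand, we embed $\langle-4\rangle^{\oplus4}\oplus\langle-6\rangle$ in it primitively. By the surjectivity of the period map, this is the Picard lattice of a K3 surface $S$. An irreducible curve would have a nonzero class of square at least $-2$, so $S$ has no curves.

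Put $k=s-n+1\ge2$. By the four-square theorem there is $L\in\Pic S$ with $L^2=-2k$. For $o\in S$ let $G_o=\cI_o\otimes L^{-1}$ and $B_o=B_{G_o}$. Since $\chi(G_o)=1-k$, the bundle $B_o$ has rank $s$, and $c_1(B_o)=L-\delta$.

Choose $A\in\Pic S$ linearly independent of $L$, and a real $(1,1)$-class $\omega$ with
\[
\omega\cdot L=\nu-s,\qquad\omega\cdot A=1 .
\]
As $\Pic S$ is negative definite, the positive cone contains a class orthogonal to it. Adding a large multiple of that class to $\omega$, we may assume by Lemma \ref{lem:kahler} that $\kappa=\omega-\delta$ is K\"ahler. Let $M$ be the hyperk\"ahler manifold with $M_I=Y$ and $[\omega_I]=\kappa$.

We have $q(c_1(B_o),\kappa)=-s$. By Proposition \ref{prop:stable}, the bundles $B_o$, $o\in S$, are stable and pairwise non-isomorphic. Regard $A$ as a line bundle on $Y$. Since $q(A,\kappa)=1$, the bundles $B_o\otimes A$ have degree zero.

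It remains to check the condition of Lemma \ref{lem:numerical} when $n\ge2$. The linear form $q(c_1(B_o),\alpha)-st$ vanishes at $\alpha=\kappa$, where $t=-1$. It also vanishes at $\alpha=[\omega_J]$, which is of type $(2,0)+(0,2)$ and hence orthogonal to $L$ and $\delta$. Since $q(\omega_I)=q(\omega_J)$, Proposition \ref{prop:square} gives the required equality. So all $B_o\otimes A$ are hyperholomorphic, and $s\in\cR(M)$.
\end{proof}

A different choice of $G$ makes the linear form vanish identically. This gives a result for very general metrics on manifolds of $\mathrm{K3}^{[n]}$ type, that is, deformations of $S^{[n]}$.

\begin{theorem}\label{thm:general}
Let $M$ be of $\mathrm{K3}^{[n]}$ type, $n\ge2$, and assume that $H^2(M,\mathbb Z)$ has no nonzero $SU(2)$-invariant class. Then $\cR(M)$ contains an integer not exceeding $(4n-4)^2$.
\end{theorem}

\begin{proof}
Following O'Grady, call a bundle $B$ \emph{modular} if $\int\Delta(B)\alpha^{2n-2}$ is a constant multiple of $q(\alpha)^{n-1}$. Consider the property
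\begin{enumerate}
\item[$(*)$] $M_I$ carries uncountably many isomorphism classes of polystable modular bundles of rank $(4n-4)^2$ with $c_1=0$.
\end{enumerate}
Such bundles are hyperholomorphic by Lemma \ref{lem:numerical}. So $(*)$ does not depend on $I$, and it implies the theorem on passing to stable summands. If $\Pic M_I=0$, as is the case for generic $I$ under our hypothesis, then $(*)$ does not depend on the K\"ahler class of $M_I$ either. By \cite[Section 5.2]{V2}, any two manifolds of $\mathrm{K3}^{[n]}$ type with trivial Picard group are joined by a chain of twistor families in which consecutive families share a fibre with trivial Picard group. It is therefore enough to verify $(*)$ for one metric satisfying the hypothesis.

Take a K3 double plane of Picard number one, and pull back a stable rank two bundle on $\mathbb{CP}^2$ with $c_1=0$ and $c_2=n$ (see \cite{OSS}). The pullback has no sections, so it is stable. It has $c_2=2n$ and moves in a moduli space of dimension $8n-6$ \cite{Mu}. All these bundles are hyperholomorphic. A generic twistor fibre $S$ of the double plane has $\Pic S=0$, and thus carries uncountably many irreducible rank two bundles $G$ with $c_1=0$ and $c_2=2n$.

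For these $G$ we have $s=4n-4$ and $c_1(B_G)=-2\delta$, so $q(c_1(B_G),\alpha)=st$ identically. Fix a K\"ahler class $\omega-\delta$ on $Y=S^{[n]}$. Its metric satisfies the hypothesis, because $\Pic Y=\mathbb Z\delta$ and $\deg\delta>0$. By Propositions \ref{prop:stable} and \ref{prop:square}, $B_G$ is stable and modular. Hence $\End B_G$ is polystable and modular.

Finally, the map $G\mapsto\End B_G$ is finite-to-one on isomorphism classes. Indeed, fix distinct $o_2,\dots,o_n\in S$. The map $o\mapsto\{o,o_2,\dots,o_n\}$ extends to the blow-up of $S$ at these points. Pull bundles back from $Y$ to this blow-up and push them forward to $S$. By \eqref{eq:sequence}, the Jordan--H\"older factors of $B_G$ modulo torsion become $G^*$ and $4n-6>0$ copies of $\cO_S$. So $G^*$ is one of the finitely many factors obtained from $\End B_G$, and we conclude by Lemma \ref{lem:JH}(a).
\end{proof}

\section{The ranks in which irreducibility implies fibrewise stability}\label{sect:main}

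We can now state the main result in full.

\begin{theorem}\label{thm:main}
For integers $n,r\ge1$ the following are equivalent.
\begin{enumerate}
\item[(i)] For every compact simple hyperk\"ahler manifold $M$ of complex dimension $2n$, every irreducible vector bundle of rank $r$ on $\Tw(M)$ is generically fibrewise stable.
\item[(ii)] Every divisor $s<r$ of $r$ satisfies $s\le n$.
\end{enumerate}
Moreover, there is a K3 surface $S$ such that, whenever \textup{(ii)} fails, the twistor space of some hyperk\"ahler metric on $S^{[n]}$ carries an irreducible bundle of rank $r$ that is stable on no fibre of $\pi$.
\end{theorem}

We deduce it from Theorem \ref{thm:existence} and three propositions. The first two show that, for a given $M$, the converse fails in rank $r$ exactly when $\cR(M)$ contains a proper divisor of $r$. The third bounds $\cR(M)$ from below.

For a branched cover $f:X\to\CP$ by a compact connected Riemann surface, we write
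\[
\varphi:Z=\Tw(M)\times_{\CP}X\longrightarrow\Tw(M).
\]
The manifold $Z$ is diffeomorphic to $M\times X$, and its fibre over $x\in X$ is $M_{f(x)}$. A coherent subsheaf of rank $k$ of a bundle on $Z$ is a subbundle outside a proper analytic subset, which contains only finitely many fibres. On every other fibre, the image of its restriction has rank $k$. We use this repeatedly.

\begin{proposition}\label{prop:push}
If $s\in\cR(M)$ and $d\ge2$, then $\Tw(M)$ carries an irreducible bundle of rank $ds$ that is stable on no fibre of $\pi$.
\end{proposition}

\begin{proof}
Take $T$ as in Proposition \ref{prop:moduli}, and let $f:X=\CP\to\CP$ have degree $d$. A horizontal line in $\Tw(T)$ gives a section of $\Tw(T)\times_{\CP}X\to X$ whose normal bundle is a sum of copies of $\cO(d)$. This bundle has no $H^1$, so by Kodaira's theorem \cite{Ko} all its sections are tangent to actual deformations. Its sections take arbitrary values at $d$ given points. Deforming and projecting to $T$, we obtain a smooth map $u:X\to T$ with two properties:
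\begin{itemize}
\item at each $x\in X$, the differential $du$ is complex linear for the structure $f(x)$ on $T$;
\item $u$ takes $d$ distinct values on $f^{-1}(I)$ for all $I$ in a nonempty open set $D\subset\CP$.
\end{itemize}

Pull the connection on $M\times T$ back to $Z=M\times X$ by $\mathrm{id}\times u$. Its curvature has type $(1,1)$. For the component along $M$ this is Proposition \ref{prop:moduli}(a). For the mixed component it follows from (b), which says that $\Theta(Iv,Iw)=\Theta(v,w)$ for $v$ tangent to $T$ and $w$ tangent to $M$. For the component along the curve $X$ it is automatic. We obtain a holomorphic bundle $\cF$ on $Z$ with restrictions $\cF_x=(B_{u(x)})_{f(x)}$.

As $\varphi$ is finite and flat, $E=\varphi_*\cF$ is a vector bundle of rank $ds$. Every $E_I$ has degree zero, since $c_1(E_I)$ is independent of $I$ and therefore $SU(2)$-invariant. It surjects onto $\cF_x$ for $x\in f^{-1}(I)$, so it is not stable.

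Let $\cK\subset E$ be a nonzero coherent subsheaf. The adjoint map $\varphi^*\cK\to\cF$ is nonzero, hence nonzero on all but finitely many fibres. So, for all but finitely many generic $I\in D$, the image of $\cK|_{M_I}$ in $E_I=\bigoplus_{f(x)=I}\cF_x$ has rank $\rk\cK$ and projects nontrivially to each summand. The summands are irreducible and pairwise non-isomorphic. Lemma \ref{lem:JH}(b) gives $\rk\cK=ds$.
\end{proof}

\begin{proposition}\label{prop:divisor}
If an irreducible bundle $E$ of rank $r$ on $\Tw(M)$ is not generically fibrewise stable, then $\cR(M)$ contains a divisor $s<r$ of $r$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:open}, no $E_I$ is stable. Let $s<r$ be the least positive integer such that $E_I$ has a subsheaf of rank $s$ for uncountably many $I$.

\emph{Step 1.} We construct a subsheaf on a branched cover, following \cite[Section 4]{T}. Line bundles on a generic $M_I$ are hyperholomorphic, and there are countably many hyperholomorphic line bundles. So there is a line bundle $L$ on $\Tw(M)$ such that, for uncountably many $I$, there is a nonzero map $L_I\to\Lambda^sE_I$ with values in decomposable multivectors. The fibre at $I$ of the bundle $\mathcal V=\pi_*(L^*\otimes\Lambda^sE)$ embeds in $\Hom(L_I,\Lambda^sE_I)$, with equality for all but finitely many $I$. In the bundle of lines $\mathbb P(\mathcal V)$, the Pl\"ucker relations cut out a projective subscheme whose image in $\CP$ is infinite. It contains an irreducible curve dominating $\CP$. Let $f:X\to\CP$ be the Galois closure of the normalization of this curve.

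On $Z$ we get a nonzero map from a line bundle to $\Lambda^s\varphi^*E$ with decomposable values. The kernel of exterior multiplication by it is a saturated subsheaf $\cF\subset\varphi^*E$ of rank $s$. By the minimality of $s$, the sheaf $\cF$ is irreducible.

\emph{Step 2.} The sum of the Galois conjugates of $\cF$ is Galois invariant. The invariant part of its direct image is a subsheaf of $E$ of the same rank, so this rank is $r$. Choose a maximal collection of conjugates $\cF=\cF_1,\dots,\cF_d$ whose sum is direct. Every other conjugate, being irreducible, meets the sum in a subsheaf of rank $s$. Hence $r=ds$.

The determinant of $\bigoplus\cF_i\to\varphi^*E$ vanishes only on finitely many fibres, because a generic $M_I$ has no hypersurfaces. Away from these fibres the map is an isomorphism, both sides being reflexive. So for all but finitely many $x$, the sheaf $\cF_x$ is a direct summand of $E_{f(x)}$, and in particular is locally free. By the minimality of $s$, it is irreducible for all but countably many $x$. Lemma \ref{lem:numerical} now shows that $E_I$ has a stable hyperholomorphic summand of rank $s$ for all but countably many $I$.

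\emph{Step 3.} Suppose that $s\notin\cR(M)$. Then a single hyperholomorphic bundle $B$ of rank $s$ satisfies $\Hom(B_I,E_I)\ne0$ for uncountably many $I$. Thus $\pi_*\mathcal Hom(\sigma^*B,E)\neq0$, and for large $j$ there is a nonzero map $\sigma^*B\otimes\pi^*\cO(-j)\to E$. Its image has rank at most $s<r$, contradicting the irreducibility of $E$.
\end{proof}

The last ingredient uses the fundamental trace identity for matrices \cite{P}. A relation of the same kind for anticommuting matrices appears in gauge theory \cite{CDSW}.

\begin{proposition}\label{prop:bound}
Every $s\in\cR(M)$ satisfies $s\ge n+1$.
\end{proposition}

\begin{proof}
In Proposition \ref{prop:moduli}, take a tangent vector $v\ne0$ at $\tau$ and put $B=(B_\tau)_I$. Let $a,b\in H^1(M_I,\End B)$ be the classes of $a_v^{0,1}$ and $a_{Jv}^{0,1}$. By (c) we have $a^2=b^2=(a+b)^2=0$. So $ab=-ba$, and every word of length at least three in $a,b$ vanishes. Also $\tr a=\tr b=0$, since $H^1(M_I,\cO)=0$.

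For a real covector $\lambda$ on $M$,
\[
\lambda^{0,1}\wedge(\lambda\circ J)^{0,1}\wedge\bar\Omega^{n-1}\wedge\Omega^n=c''\,|\lambda|^2\,\mathrm{vol},
\]
with a constant $c''\ne0$. Indeed, $Sp(n)$ is transitive on unit covectors, and the identity is immediate for a coordinate covector. Expanding $a_v$ in an orthonormal frame of skew-Hermitian endomorphisms, we see that $\int\tr(ab)\,\bar\Omega^{n-1}\Omega^n$ is a nonzero multiple of $\|a_v\|^2$. Therefore $\tr(ab)$ is a nonzero multiple of $\bar\Omega$ in $H^2(M_I,\cO)$.

The antisymmetrizer on $B^{\otimes(s+1)}$ is zero. Compose it with $x_0\otimes\dots\otimes x_s$, where $x_0=a$, $x_1=b$ and $x_2=\dots=x_s=ab$, and take the trace. This gives the relation
\[
\sum_{w\in\mathfrak S_{s+1}}\pm\prod_{\text{cycles }(i_1\dots i_k)\text{ of }w}\tr(x_{i_1}\cdots x_{i_k})=0\quad\text{in }H^{2s}(M_I,\cO).
\]
The only cycles with nonzero trace are $(0\;1)$ and the fixed points $i\ge2$. Just one term survives, and it is $\pm\tr(ab)^s$. Hence $\bar\Omega^s=0$, that is, $s\ge n+1$.
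\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (i) fails, Propositions \ref{prop:divisor} and \ref{prop:bound} give a divisor $s$ of $r$ with $n+1\le s<r$, so (ii) fails. If (ii) fails, write $r=ds$ with $d\ge2$ and $s\ge n+1$. Theorem \ref{thm:existence} provides a metric on $S^{[n]}$ with $s\in\cR(M)$, and Proposition \ref{prop:push} gives the required bundle.
\end{proof}

\begin{corollary}\label{cor:general}
Let $M$ be of $\mathrm{K3}^{[n]}$ type, $n\ge2$, with no nonzero $SU(2)$-invariant class in $H^2(M,\mathbb Z)$. Then $\Tw(M)$ carries an irreducible bundle of rank at most $32(n-1)^2$ that is stable on no fibre of $\pi$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:general} with Proposition \ref{prop:push} for $d=2$.
\end{proof}

\end{document}
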